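# Instability of Periodic Solitons and Kink Selection in Traffic Congestion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komatsu and Sasa reduced the optimal velocity model near its critical point to a perturbed modified Korteweg–de Vries (mKdV) equation. They found that one kink and a family of periodic solitons survive the perturbation, and conjectured that the periodic ones are all unstable. We prove this conjecture for the original discrete model, at every modulus and every mean headway. The growth rate of each mode is obtained in a closed form whose sign is evident. On a circuit, a wave with $j$ jams has exactly $2(j-1)$ growing oscillatory modes, so only a single jam can be stable. On a long circuit, stability then forces every wave of non-negligible amplitude to have the headways and velocity of the Komatsu–Sasa kink. The results hold near the critical point, for wavelengths up to any fixed multiple of the critical length scale.

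## I. Introduction

Near a long-wave instability, a dissipative system often reduces at lowest order to an integrable equation. That equation has many more solutions than the system displays, and the pattern actually seen is decided by small corrections.

Traffic congestion in the optimal velocity model of Bando et al. [1] is a standard example. Komatsu and Sasa [2] formally derived the mKdV equation at its critical point and determined which solitons deform continuously under the corrections. These are a kink of velocity $5/4$ and one periodic soliton for each elliptic modulus. To single out the kink, they conjectured that every deformed periodic soliton is unstable.

Later work has not, to our knowledge, decided this question. Gasser, Sirito and Werner [3] analyzed the Hopf bifurcation of uniform flow. For a model with reaction delay, Orosz, Krauskopf and Wilson [4] found numerically that only the wave with one jam can be stable. Hattam [5] formally constructed asymmetric periodic solitons, some of which appeared stable in simulations. Kurtze [6] stressed that the solvability condition says nothing about how a kink pattern develops. Recently Ikeda and Miyaji [7] proved the existence of kinks and periodic waves when the optimal velocity function is close to a step.

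The closest stability theory concerns the KdV–Kuramoto–Sivashinsky equation [8–10]. There the dissipative correction to the integrable spectrum is evaluated by computer, and a band of stable waves is found. We follow the same strategy of perturbing an integrable spectrum. The new points are that the sign of the correction is determined analytically for all waves and modes, and that the argument applies to the discrete model itself.

Section II gives the model and the results. Section III justifies the reduction, and Section IV computes the growth rates. Section V returns to the discrete model, and Section VI derives the selection of the kink. The last section discusses the scope of the results.

## II. Model

The headway $b_n$ and velocity $v_n$ of the $n$-th vehicle obey

$$\dot b_n=v_{n+1}-v_n,\qquad \dot v_n=a\,[U(b_n)-v_n].\tag{1}$$

We assume that $U$ is smooth and $U'>0$. We also assume that $U'$ attains its maximum only at $b_c$, with $U'''(b_c)<0$ and $\limsup_{|b|\to\infty}U'(b)<U'(b_c)$. Measuring $b$ from $b_c$ and $v$ from $U(b_c)$, and rescaling length and time, we have

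$$U(b)=b-b^3/3+O(b^4),\qquad 1-U'(b)^2\ge c_0\min(b^2,1)\tag{2}$$

with $c_0>0$. The function used in [1,2] becomes $U=\tanh b$. The critical sensitivity is $a=2$, and we put $a=2(1-\epsilon^2)$.

A periodic traveling wave is a solution

$$b_n=u(x),\qquad v_n=v(x),\qquad x=h(n+Vt),$$

where $u$ and $v$ are $2\pi$-periodic and $2\pi$ is the least period of $u$. On a circuit of $N$ vehicles, $Nh=2\pi j$, and we call $j$ the number of jams. Define $Q$, $c$ and $\mu$ by

$$u=hQ,\qquad V=1-ch^2/6,\qquad \mu=(2\epsilon/h)^2.\tag{3}$$

For fixed $M>1$, let $\mathcal W_M$ be the class of waves with $\mu\le M$ and $V\ge 1/M$. The first condition bounds the wavelength by $\pi\sqrt M/\epsilon$. Nothing is assumed about the amplitude or the mean headway.

A Floquet exponent is a number $\sigma$ for which the linearized model has a solution $\delta b_n=e^{\sigma t}\phi(x)$, with $\phi$ of period $2\pi j$ and $\sum_n\delta b_n=0$. Exponents are taken modulo $2\pi iV$. The $2N-1$ numbers $e^{\sigma/V}$ are the eigenvalues of the map that advances time by $1/V$ and relabels the vehicles. We call a wave unstable if some $\operatorname{Re}\sigma>0$. This implies orbital instability.

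The traveling solutions of the mKdV equation satisfy

$$q''=2q^3-cq+\gamma,\qquad q'^2=q^4-cq^2+2\gamma q+E.\tag{4}$$

Write $\langle\cdot\rangle$ for the mean over a period, and $\|f\|^2=\langle|f|^2\rangle$. For a nonconstant periodic solution put

$$\mu^*(q)=\frac{2c}{3}+\frac{\|q''\|^2}{3\|q'\|^2}.\tag{5}$$

The velocity used in [2] is $c/\mu$, and for $\gamma=0$ the equation $\mu=\mu^*$ is the deformability condition found there. We shall see that the solutions with least period $2\pi$ and a given mean are locally parametrized, up to translation, by $I=\langle q^2\rangle$.

We prove four statements.

**(A) Form of the waves.** Every sequence in $\mathcal W_M$ with $\epsilon\to0$ has a subsequence along which $c$ and $\mu$ converge and $Q$ tends in $C^1$ to a solution $q$ of (4). Either $q$ has least period $2\pi$ and $\mu=\mu^*(q)$, or $q$ is constant with $c=1+6q^2$ and $\mu=1+4q^2$. Conversely, for each $j$, every solution of (4) with least period $2\pi$ is such a limit for some $M$.

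**(B) Instability.** If $\epsilon<\epsilon_0(M)$, every wave in $\mathcal W_M$ with $j\ge2$ is unstable, whatever $N$ is. On the infinite road, every wave in $\mathcal W_M$ has a spatially bounded, exponentially growing mode. For fixed $j$, along a subsequence as in (A), the exponents are as follows.

- There are $2(j-1)$ simple exponents with
$$\operatorname{Im}\sigma=\frac{h^3}{6}[\Omega+o(1)],\qquad \operatorname{Re}\sigma=\frac{h^4}{8}[G+o(1)],\tag{6}$$
where $\Omega\neq0$ and $G>0$ are given in Section IV.
- There are the translational exponent $0$ and one real exponent $\sigma_*=o(h^3)$. If $q$ is nonconstant,
$$\sigma_*=-\frac{h^4}{4}\left[\|q'\|^2\,\partial_I\mu^*+o(1)\right].\tag{7}$$
- All the other exponents have negative real part.

For the last two statements put $\ell=\epsilon N/\pi$, $b_H=\max u$ and $b_L=\min u$.

**(C) Selection at any mean headway.** For each $\delta>0$ there is $\ell_0$ such that the following holds for every $M$ and all sufficiently small $\epsilon$. Suppose a wave in $\mathcal W_M$ has $\ell\ge\ell_0$ and $b_H-b_L\ge\delta\epsilon$, and is not unstable. Then $j=1$ and

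$$\left|\frac{b_H}{\epsilon}-\sqrt{\frac52}\right|<\delta,\qquad \left|\frac{b_L}{\epsilon}+\sqrt{\frac52}\right|<\delta,\qquad \left|\frac c\mu-\frac54\right|<\delta.\tag{8}$$

**(D) Critical mean headway.** Fix a noninteger $\ell>1$ and $M>\ell^2$, let the mean headway be $b_c$, and let $N$ be large. Up to a shift in time, $\mathcal W_M$ contains exactly one wave for each positive integer $j<\ell$, and no others. This wave has exactly $2(j-1)$ growing modes. The wave with $j=1$ is orbitally asymptotically stable.

## III. Reduced Equations

### A. Size of the waves

We first show that the scaling (3) is forced. Constants $C$ may depend on $M$. The profiles satisfy

$$hVu'=v(x+h)-v(x),\qquad U(u)=v+(hV/a)v'.\tag{9}$$

The first equation gives $\langle vu'\rangle=-\frac12hV\|u'\|^2$. Since $\langle U(u)u'\rangle=0$, the second then gives $\langle u'v'\rangle=(1-\epsilon^2)\|u'\|^2$. Differentiating the second equation, we also have

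$$\|U'(u)u'\|^2=\|v'\|^2+(hV/a)^2\|v''\|^2 .$$

Hence $(1-\epsilon^2)\|u'\|\le\|v'\|\le\|u'\|$, and

$$(hV/a)^2\|v''\|^2+\langle(1-U'(u)^2)u'^2\rangle\le2\epsilon^2\|u'\|^2.\tag{10}$$

In particular $\|v'\|\le\|v''\|\le C\sqrt\mu\,\|v'\|$. So $\mu$ is bounded below, and $h$ is comparable to $\epsilon$. Parseval's identity in the first equation of (9) now gives $V\|u'\|=(1+O(h^2))\|v'\|$ and $\|u''\|\le C\|u'\|$. Thus $c$ is bounded.

By the bound on $u''$, there is an interval of fixed length on which $|u'|\ge\frac12\max|u'|$. By (2) and (10), the integral of $\min(u^2,1)$ over it is $O(h^2)$. Its first and last thirds therefore contain points where $|u|\le Ch$. It follows that $\max|u'|$ and $\max|u|$ are $O(h)$.

Consequently $Q$ is bounded in $H^2$, and a subsequence converges in $C^1$. We use the letters $c,\mu$ for their limits as well.

### B. Fourier form

Write $U(hQ)=hQ-h^3P(Q)$, so that $P(Q)\to Q^3/3$ together with its derivatives. For a mode $e^{ikx}$ put $\theta=hk$, $\sigma=h^3\Lambda/6$, $z=\sigma+iV\theta$, and

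$$S(k,\Lambda)=\frac6{h^2}\left[\frac{z+z^2/a}{e^{i\theta}-1}-1\right].$$

The profile equation and the eigenvalue problem are exactly

$$S(k,0)\hat Q_k+6\widehat{P(Q)}_k=0\qquad(k\ne0),\tag{11}$$

$$S(k,\Lambda)\hat\phi_k+6\widehat{P'(Q)\phi}_k=0.\tag{12}$$

When $\theta\in2\pi\mathbb Z$, these are read as $\hat Q_k=0$ and $\hat\phi_k=0$. The latter is the constraint $\sum_n\delta b_n=0$. Such $k$ are omitted from all sums.

We write (12) as $T(\Lambda)\phi=0$. The velocity has been eliminated by an operator that is invertible for $\operatorname{Re}\sigma>-a$, so algebraic multiplicities are preserved. The problem splits into Bloch classes $k\in\xi_0+\mathbb Z$, with $\xi_0=0,1/j,\dots,(j-1)/j$.

Since $P'(Q)$ is real and $\langle P(Q)Q'\rangle=0$, we have two exact identities:

$$\sum_k\operatorname{Im}S(k,\Lambda)\,|\hat\phi_k|^2=0,\qquad \sum_kk\operatorname{Im}S(k,0)\,|\hat Q_k|^2=0.\tag{13}$$

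They will give the growth rates without any expansion of the profile.

### C. Passage to the limit

Let $\Lambda$ be bounded, and let the Bloch class be $0$ or converge to a nonzero class. With $\tilde V=1-h^2(c+i\Lambda/k)/6$,

$$1+\frac{h^2S}6=\tilde V\left(1+\frac{i\theta\tilde V}a\right)\left(\frac\theta2\cot\frac\theta2-\frac{i\theta}2\right).$$

For $|\theta|\le1$, expansion gives

$$S=k^2-c-\frac{i\Lambda}k+\frac h4\left[2\Lambda+i(3\mu-2c)k-ik^3\right]+O(h^2k^4).\tag{14}$$

For all $\theta$, the product above has modulus at least $(1-Ch^2)\sqrt{1+\theta^2/4}$. Hence there is a fixed $k_1$ such that

$$|S|\ge C^{-1}\min(k^2,h^{-2})\qquad(|k|\ge k_1).\tag{15}$$

By (14), Eq. (11) tends to (4), and (12) tends to

$$\mathcal L\phi\equiv[\phi''+(c-6q^2)\phi]'=\Lambda\phi ,\tag{16}$$

with zero mean imposed in the class $0$. We need two consequences of (14) and (15).

*Convergence of eigenvalues.* Divide the equations (12) with $|k|\ge k_1$ by $S$. The result is an analytic family of the form identity plus compact operator. It converges in norm, locally uniformly in $\Lambda$, to the corresponding family for (16).

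The operator Rouché theorem [11] states that such families eventually have the same number of eigenvalues in a disc as their limit, counted with algebraic multiplicity, provided the limit is invertible on the boundary. So the bounded eigenvalues of (12) converge to those of $\mathcal L$, with multiplicity.

*Convergence of the identities.* Call a sequence $\phi$ regular if $\hat\phi$ and $S\hat\phi$ are bounded in $\ell^2$. Normalized eigenfunctions are regular, and regular sequences are precompact by (15). For two convergent regular sequences and convergent $\Lambda$,

$$\frac1h\sum_k\left(\operatorname{Im}S+\frac{\operatorname{Re}\Lambda}k\right)\overline{\hat\psi_k}\hat\phi_k\ \longrightarrow\ \frac14\sum_k\left[2\operatorname{Im}\Lambda+(3\mu-2c)k-k^3\right]\overline{\hat\psi_k}\hat\phi_k ,\tag{17}$$

where the right side is evaluated at the limits. Indeed, each term converges by (14). For $|k|\ge k_1$, the coefficient on the left is at most $C(|k|^{-1}+h)|S|^2$, so the tails are uniformly small.

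Take $\phi=Q'/\|Q'\|$, which is an eigenfunction with $\Lambda=0$. By (17) and the second identity in (13), its limit satisfies

$$(3\mu-2c)\|\phi\|^2=\|\phi'\|^2 .\tag{18}$$

For nonconstant $q$ this says that $\mu=\mu^*(q)$.

## IV. Deformable Periodic Solitons

In this section $q$ is a solution of (4) with least period $2\pi$, translated so that it is even.

### A. The Miura variable

Introduce a parameter $s$, the function $\chi=(c-s)/2-q^2$, and the cubic

$$R(s)=s(s-c)^2-4Es-4\gamma^2=4s(\chi^2-q'^2)-4(sq-\gamma)^2 .\tag{19}$$

The Miura transform [12] $y=c-2q^2-2q'$ satisfies

$$y'=2(qy-\gamma),\qquad y'^2=-R(y).\tag{20}$$

The first relation follows from (4). The second follows by putting $s=y$ in (19).

The function $y$ has no zero. If $\gamma\neq0$, all zeros would be crossed in the same direction, which is impossible for a periodic function. If $\gamma=0$, a zero would give $y\equiv0$, and then $q$ would be monotone. Thus $q=(y'+2\gamma)/2y$, and $y$ also has least period $2\pi$.

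It follows that $R$ has simple real roots $s_1<s_2<s_3$ and that $y$ ranges over $[s_2,s_3]$. Since $R(0)\le0$ and $y\neq0$, we have $s_1\ge0$. Up to translation,

$$y=s_1+(s_3-s_1)\operatorname{dn}^2(Kx/\pi),\qquad s_3-s_1=(2K/\pi)^2,\tag{21}$$

with elliptic parameter $(s_3-s_2)/(s_3-s_1)$ and complete integral $K$. We write $\bar s=\langle y\rangle=c-2I$.

From (20) we obtain

$$\langle q\rangle=\gamma\langle1/y\rangle,\qquad \langle y'^2/y\rangle=2\langle qy'\rangle=4\|q'\|^2.\tag{22}$$

Next, $\|q''\|^2=\langle(c-6q^2)q'^2\rangle$ by (4), and $y'=-2(q''+2qq')$. Since $\langle qq'q''\rangle=0$, these give $\|y'\|^2=4\langle(c-2q^2)q'^2\rangle$. Comparison with (5) shows that

$$\mu^*=\frac{\langle y'^2\rangle}{\langle y'^2/y\rangle}.\tag{23}$$

So $\mu^*$ is a weighted harmonic mean of $y$. In particular, both $\mu^*$ and $\bar s$ lie in $(s_2,s_3)$.

### B. Eigenfunctions

We use the squared eigenfunction method, which Deconinck and Nivala [13] applied to the stability of mKdV waves. We derive what is needed.

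Take real $s$ and $\Omega$ with $\Omega^2=R(s)>0$. Then $s$ lies in the lower band $(s_1,s_2)$ or the upper band $(s_3,\infty)$. Put $\lambda=\sqrt s$, $\omega=\Omega/2\lambda$ and $f=\lambda q-\gamma/\lambda$, so that $\omega^2=\chi^2-q'^2-f^2$. The system

$$A'=\lambda B,\qquad B'=-\lambda A-2qC,\qquad C'=-2qB\tag{24}$$

has the periodic solution $(f,q',\chi)$. Differentiation shows that

$$(A,B,C)\mapsto(\chi B-q'C,\ fC-\chi A,\ fB-q'A)$$

maps solutions to solutions. Its eigenvalues are $0$ and $\pm i\omega$.

Choose the solution with eigenvalue $i\omega$. The eigenvector equations give $B/A=(fq'+i\omega\chi)/(f^2+\omega^2)$. Since $A'=\lambda B$, we may normalize $|A|^2=f^2+\omega^2$. Then

$$\bar AB=fq'+i\omega\chi,\qquad \bar AC=f\chi+i\omega q',\qquad \bar BC=q'\chi-i\omega f.\tag{25}$$

From $B''=(4q^2-s)B-2q'C$ we find

$$A'''+(c-6q^2)A'=2\lambda(\chi B-q'C)=i\Omega A.\tag{26}$$

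Hence $\phi=A'$ satisfies $\mathcal L\phi=i\Omega\phi$. Its Bloch wave number is

$$\xi=\langle\operatorname{Im}(A'/A)\rangle=\left\langle\frac{\lambda\omega\chi}{\chi^2-q'^2}\right\rangle=\Omega\left\langle\frac1{y-s}\right\rangle ,\tag{27}$$

because $\chi\mp q'=(y(\pm x)-s)/2$.

The system (24) conserves the Hermitian form $|A|^2+|B|^2-|C|^2$, which equals $2\omega^2$ on our solution. Pair the solution with its derivative in a parameter, and integrate over one period. This gives the variation of $\xi$:

$$\omega^2\,\delta\xi=\langle\operatorname{Im}(\bar AB)\rangle\,\delta\lambda-2\langle\operatorname{Im}(\bar BC)\,\delta q\rangle=\omega\langle\chi\rangle\,\delta\lambda+2\omega\langle f\,\delta q\rangle .\tag{28}$$

In particular,

$$\partial_s\xi=(\bar s-s)/2\Omega .\tag{29}$$

The last mean in (27) equals $\pi^{-1}\int_{s_2}^{s_3}(y-s)^{-1}(-R(y))^{-1/2}dy$. Using $\int_0^\infty t^{-1/2}(1+t)^{-1}dt=\pi$, we see that $|\xi|\to1$ as $s\to s_2$ or $s_3$. Also $\xi\to0$ as $s\to s_1$. For large $s$, $|\xi|=\sqrt s\,(1+O(1/s))$ and $|\Omega|=|\xi|^3+O(|\xi|)$.

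By (29), the map $(s,\Omega)\mapsto\xi$ is therefore a bijection onto $\mathbb R\setminus\{0,\pm1\}$. The lower band corresponds to $0<|\xi|<1$ and the upper band to $|\xi|>1$.

### C. Simplicity and completeness

We first show that two different $\xi$ in one Bloch class have different $\Omega$. By symmetry take $\Omega>0$. We need only consider the case where $R(s)=\Omega^2$ has three real roots $r_1\le r_2<r_3$. Their wave numbers satisfy $0<\xi_1\le\xi_2<1$ and $\xi_3<-1$, so it is enough to prove $\xi_2-\xi_3<2$.

This difference tends to $2$ as $\Omega\to0$. By (29), $d\xi_i/d\Omega=(\bar s-r_i)/R'(r_i)$, and hence

$$\frac{d(\xi_2-\xi_3)}{d\Omega}=\frac{2(r_1+H-\bar s)}{(r_3-r_2)H}.$$

Here $H=-4R'(r_1)/R''(r_1)$ is the harmonic mean of $d_2=r_2-r_1$ and $d_3=r_3-r_1$. The root $r_1$ increases with $\Omega$, and

$$\frac{d(r_1+H)}{dr_1}=-3+\frac{6d_2d_3}{(d_2+d_3)^2}<0 .$$

By (21), $(y(x)-s_1)(y(x+\pi)-s_1)=(s_2-s_1)(s_3-s_1)$. So $\bar s-s_1$ is at least the geometric mean of $s_2-s_1$ and $s_3-s_1$, which exceeds their harmonic mean. Thus $r_1+H<\bar s$ at $\Omega=0$, and hence throughout. The difference $\xi_2-\xi_3$ decreases, as required.

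Now fix a class, and take a large $\rho$ at distance at least $1/4$ from every $|k|$ in it. On the circle $|\Lambda|=\rho^3$, the operator $\partial(\partial^3-\Lambda)^{-1}$ has norm $O(1/\rho)$. So $\mathcal L$ has as many eigenvalues inside the circle as $\partial^3$, namely one for each $k$ with $0<|k|<\rho$. The distinct eigenvalues $i\Omega(\xi)$ with $|\xi|<\rho$ lie inside.

In a nonzero class these exhaust the spectrum, and all are simple and nonzero. In the class $0$, two eigenvalues remain, in place of $\xi=\pm1$. One is $0$, with eigenfunction $q'$. The reflection $x\to-x$ makes the spectrum symmetric under $\Lambda\to-\Lambda$, so the other is $0$ too.

Since $\mathcal L^*=-\partial^{-1}\mathcal L\partial$, the skew form $\langle\psi\,\partial^{-1}\phi\rangle$ is nondegenerate on this two-dimensional generalized kernel. Therefore, for real $\phi$ of zero mean,

$$\mathcal L\phi\in\mathbb Rq',\quad\langle q\phi\rangle=\langle q'\phi\rangle=0\quad\Longrightarrow\quad\phi=0.\tag{30}$$

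The implicit function theorem on even functions now gives a curve of solutions with fixed period and mean, parametrized by $I$. Its tangent $q_I=\partial_Iq$, $c_I=\partial_Ic$ satisfies

$$\mathcal Lq_I=-c_Iq',\qquad \langle qq_I\rangle=\tfrac12,\qquad \langle q'q_I\rangle=0.\tag{31}$$

### D. Growth rates

Let $\mu=\mu^*(q)$. In view of (13) and (17), define the growth rate $G$ of the mode $\phi=A'$ by

$$3G\sum_k\frac{|\hat\phi_k|^2}k=\sum_k\left[2\Omega+(3\mu-2c)k-k^3\right]|\hat\phi_k|^2 .\tag{32}$$

With $J_l=\operatorname{Im}(\overline{A^{(l)}}A^{(l+1)})$, this reads

$$3G\langle J_0\rangle=\langle2\Omega|A'|^2+(3\mu-2c)J_1-J_2\rangle .$$

Multiplying (26) by $\bar A''$ gives $\Omega\|A'\|^2=\langle(c-6q^2)J_1-J_2\rangle$. So $G\langle J_0\rangle=\langle(\mu-4q^2)J_1-J_2\rangle$. From (24) and (25),

$$J_0=\lambda\omega\chi,\qquad J_1=\lambda\omega[s\chi+2q(sq-\gamma)],\qquad J_2=(s-4q^2)J_1+2\lambda\omega sq'^2 .$$

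The terms $q^2J_1$ cancel. Since $2\langle\chi\rangle=\bar s-s\neq0$, we obtain $G=F(s)/(\bar s-s)$, where

$$F(s)=(\mu-s)\left[s(c+2I-s)-4\gamma\langle q\rangle\right]-4s\|q'\|^2.\tag{33}$$

To find the sign, we claim that

$$F(s)=R(s)+\left\langle\frac{\mu-y}y\cdot\frac{yR(s)-sR(y)}{y-s}\right\rangle .\tag{34}$$

Both sides are monic cubics in $s$, and both have $-(\mu+c+2I)$ as the coefficient of $s^2$. By (20) and (22), both equal $-4\mu\gamma\langle q\rangle$ at $s=0$ and $-4\mu\|q'\|^2$ at $s=\mu$. This proves (34).

Insert $R(y)=-y'^2$ in (34). Then subtract $s(\mu-s)^{-1}\langle(\mu-y)y'^2/y\rangle$, which vanishes by (23). The result is

$$\boxed{\,G=\frac1{\bar s-s}\left\langle\frac{R(s)(\mu-s)^2+s\,y'^2(\mu-y)^2/y}{(y-s)(\mu-s)}\right\rangle .}\tag{35}$$

On either band the numerator is positive. So is the denominator, because $y$ and $\mu$ both lie in $[s_2,s_3]$. Hence $G$ has the sign of $\bar s-s$:

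$$G>0\ \text{ for }0<|\xi|<1,\qquad G<0\ \text{ for }|\xi|>1.\tag{36}$$

The same conclusions hold in the constant case of (A). There $\phi=e^{i\xi x}$, $\Omega=\xi(1-\xi^2)$, and (32) gives $G=\xi^2(1-\xi^2)$. Two different wave numbers have equal $\Omega$ only if $3(\xi+\xi')^2+(\xi-\xi')^2=4$. Within one class this forces $\xi,\xi'\in\{0,\pm1\}$.

## V. Floquet Exponents of the Traffic Model

### A. Period of the limit

Suppose that the limit $q$ in Section III has least period $2\pi/p$ with $p\ge2$. If $q$ is constant, define $p$ instead from the limit of $Q'/\|Q'\|$, so that $c-6q^2=p^2$. In both cases the kernel of $\mathcal L$ on $2\pi$-periodic functions of zero mean consists of $2\pi/p$-periodic functions. For nonconstant $q$ this follows from Section IV C after rescaling.

The difference $Q(x+2\pi/p)-Q(x)$ is nonzero and orthogonal to all $2\pi/p$-periodic functions. It solves (12) with $\Lambda=0$ and with $P'(Q)$ replaced by a difference quotient tending to $q^2$. After normalization, a subsequence converges to a nonzero element of the kernel. This is a contradiction.

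So $p=1$. Together with (18), this proves the first part of (A).

### B. Oscillatory modes

Each nonzero eigenvalue $i\Omega$ of $\mathcal L$ is simple in its class, so it is the limit of exactly one eigenvalue $\Lambda$ of (12) in that class. Equations (13), (17) and (32) give $\operatorname{Re}\Lambda/h\to3G/4$, which is (6). By (36), the growing modes of this kind are

$$\xi=\pm1/j,\ \dots,\ \pm(j-1)/j .$$

If $j\ge2$ varies along the sequence, take the class $\lfloor j/2\rfloor/j\in[1/3,1/2]$ and a subsequence on which it converges. On the infinite road take the class $1/2$. In each case a growing mode exists for small $\epsilon$. Since every sequence has such a subsequence, a uniform $\epsilon_0(M)$ exists.

### C. Absence of other growing modes

Fix $j$. We show that every exponent with $\operatorname{Re}\sigma\ge0$ has a representative with $\Lambda$ bounded. Take an eigenfunction in one Bloch class, with $\|\phi\|=1$. By (12), $\sum|S\hat\phi_k|^2\le C$, so some mode $k_0$ has $|S(k_0,\Lambda)|\le C$. At this mode,

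$$d(z,\theta)\equiv z+z^2/a-(e^{i\theta}-1)=O(h^2).$$

For $a=2$, the equation $d=0$ reads $(1+z)^2=2e^{i\theta}-1$. It implies

$$2(1+\operatorname{Re}z)^2=\sqrt{5-4\cos\theta}+2\cos\theta-1\le2,$$

with equality only if $\cos\theta=1$. Its only solution with $\operatorname{Re}z\ge0$ is thus $z=0$, $\theta\in2\pi\mathbb Z$.

A change of representative leaves $z$ unchanged and shifts $\theta$ by a multiple of $2\pi$. So we may assume $hk_0\to0$ and $\sigma\to0$. For a small fixed $\theta_0$, it follows that $|S|\ge C^{-1}h^{-2}$ whenever $|\theta|\ge\theta_0$.

For $|\theta|\le\theta_0$, the small root of $d$ is the analytic function

$$z_0=i\theta-i\theta^3/6-\theta^4/8+O(h^2\theta^2+|\theta|^5).$$

Factoring it out gives

$$S=\frac{\Lambda-\Lambda_k}{ik}\,[1+O(|\theta|+|\sigma|)],\tag{37}$$

$$\Lambda_k=\frac{6(z_0-iV\theta)}{h^3}=ick-ik^3-\tfrac34hk^4+O(hk^2+h^2|k|^5).$$

Hence $|\Lambda-\Lambda_{k_0}|\le C|k_0|$ and $|\sigma|\le Ch|k_0|$. It suffices to bound $k_0$.

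Suppose $|k_0|\to\infty$. We have $\partial_k\operatorname{Im}\Lambda_k=-3k^2(1+O(\theta_0))+O(1)$. So for the other modes with $|\theta|\le\theta_0$,

$$|\Lambda-\Lambda_k|\ge\tfrac18|k-k_0|(k^2+k_0^2),\qquad |S|\ge C^{-1}(|k|+|k_0|).$$

Consequently $|\hat\phi_{k_0}|\to1$. Put $g=\operatorname{Re}\Lambda\ge0$. By (37), these modes satisfy

$$\frac{|\operatorname{Im}S|}{|S|^2}\le\frac{C(g+hk^4)|k|}{(k-k_0)^2(k^2+k_0^2)^2}+Ch\le C\left(\frac g{|k_0|^3}+h|k_0|\right).$$

The final bound also holds for $|\theta|\ge\theta_0$. It therefore bounds, up to a constant, the total contribution of all $k\ne k_0$ to the first sum in (13). At $k_0$, however, (37) gives

$$|\operatorname{Im}S|\ge g/|k_0|+\tfrac12h|k_0|^3 .$$

The sum cannot vanish, which contradicts (13).

Thus all exponents with $\operatorname{Re}\sigma\ge0$ converge, after scaling, to eigenvalues of $\mathcal L$. They are the $2(j-1)$ found above, and possibly the two with $\Lambda\to0$.

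### D. The real exponent

One of the two remaining eigenvalues is $0$, with eigenfunction $Q'$. The other, $\Lambda_*$, is real because the problem is real. Let $q$ be nonconstant. Write $T(\Lambda_*)=T(0)+\Lambda_*D$, where $D$ has the symbol

$$D=h\,\frac{1+(2iV\theta+\sigma_*)/a}{e^{i\theta}-1}.$$

It equals $1/(ik)+h/2+O(h^2|k|)$ for $|\theta|\le1$, and is $O(h^3|S|)$ otherwise.

There are a real function $\psi\perp Q'$ and a real number $\beta$, not both zero, with

$$T(\Lambda_*)\psi+\beta DQ'=0.\tag{38}$$

If $\Lambda_*\neq0$, subtract a multiple of $Q'$ from the eigenfunction. If $\Lambda_*=0$, use the second eigenfunction or the Jordan chain. After normalization $\psi$ is regular, and any limit satisfies $\mathcal L\psi=\beta q'$. By (31) we may scale so that $(\psi,\beta)\to(q_I,-c_I)$.

Pair (38) with $Q'$, and use $T(0)Q'=0$:

$$\Lambda_*\langle Q'D\psi\rangle+2i\sum_k\operatorname{Im}S(k,0)\,\overline{\widehat{Q'}_k}\,\hat\psi_k+\beta\langle Q'DQ'\rangle=0 .$$

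The coefficient of $\Lambda_*$ tends to $-\langle qq_I\rangle=-1/2$. By (17), the other two terms add up to

$$\frac h2\left[(3\mu-2c)\langle q'q_I'\rangle-\langle q''q_I''\rangle-c_I\|q'\|^2\right]+o(h)=-\frac{3h}4\|q'\|^2\partial_I\mu^*+o(h).\tag{39}$$

The last equality follows by differentiating (5). Hence $\Lambda_*=-\frac32h\|q'\|^2\partial_I\mu^*+o(h)$, which is (7). This completes (B).

### E. Existence and local uniqueness

Fix $q$ of least period $2\pi$, and let $h=2\pi j/N$. Add a term $\nu\widehat{q'}_k$ to (11), and impose

$$\langle Q\rangle=\langle q\rangle,\qquad\langle Qq'\rangle=0,\qquad\langle Q^2\rangle=I .$$

The unknowns are $(Q,c,\nu)\in H^1\times\mathbb R^2$. After the modes $|k|\ge k_1$ are divided by $S$, this system converges in $C^1$ as $h\to0$. This follows from (14), (15) and the bound $|\partial_cS|\le C(1+h^2|S|)$.

The limiting linearization is Fredholm of index zero. It is also injective: pairing with $q'$ removes $\nu$, and then (30) applies. So there is a locally unique solution for all $(I,\mu)$ near $(\langle q^2\rangle,\mu^*(q))$. It converges in $C^1$ to the curve of Section IV C.

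Pairing the equation with $Q'$ and using (17), we get

$$\nu\langle Q'q'\rangle=-\frac{3h}4\left[(\mu-\mu^*(I))\|Q'\|^2+o(1)\right].\tag{40}$$

At $I=\langle q^2\rangle$, the intermediate value theorem gives $\mu=\mu^*(q)+o(1)$ with $\nu=0$. This is an exact wave, and (A) is proved.

Suppose in addition that $\partial_I\mu^*>0$, and fix $\mu=\mu^*(q)$. By (40), $\nu$ has zeros as a function of $I$, and they all tend to $\langle q^2\rangle$. Since $\partial_cS=-ik\,\partial_\Lambda S$, differentiation in $I$ at such a zero gives

$$T(0)Q_I-c_IDQ'+\nu_Iq'=0,$$

with $D$ taken at $\sigma_*=0$. Pairing with $Q'$ and using (39) yields $\nu_I=\frac34h[\partial_I\mu^*+o(1)]>0$. Every zero is crossed upward, so there is exactly one wave near $q$, up to translation.

## VI. Selection of the Kink

### A. Arbitrary mean headway

We compute $\partial_I\mu^*$ from the motion of the band edges, using a compatibility argument familiar from modulation theory [14]. Equations (28) and (31) give $\partial_I\xi=2s/\Omega$. Equate the $s$-derivative of this with the $I$-derivative of (29), and multiply by $\Omega^3$:

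$$2R-s\,\partial_sR=\tfrac12R\,\partial_I\bar s-\tfrac14(\bar s-s)\,\partial_IR .$$

At $s=s_i$ this polynomial identity gives $\partial_Is_i=4s_i/(s_i-\bar s)$.

By (23), $\mu=\mu^*$ is determined from the roots by $\int_{s_2}^{s_3}\sqrt{-R(y)}\,(\mu-y)\,dy/y=0$. Differentiate this in $s_i$, and subtract a multiple of the same integral, as in (35). For $\mu_i=\partial\mu^*/\partial s_i$ we find

$$\mu_i\int_{s_2}^{s_3}\frac{\sqrt{-R}}y\,dy=\frac12\int_{s_2}^{s_3}\frac{\sqrt{-R}\,(\mu-y)^2}{y(y-s_i)(\mu-s_i)}\,dy>0 .$$

Therefore

$$\partial_I\mu^*=\sum_{i=1}^3\frac{4s_i\mu_i}{s_i-\bar s}.\tag{41}$$

The $\mu_i$ depend only on the ratios of the roots. For $0<s_2<s_3$, both $\mu_2$ and $\mu_3$ extend continuously, with positive values, to $s_1=s_2$.

We also need the roots $e_1<e_2<e_3<e_4$ of the quartic in (4). The range of $q$ is $[e_2,e_3]$. Since $R$ is the resolvent cubic,

$$s_1=(e_2+e_3)^2,\qquad s_2=(e_1+e_3)^2,\qquad s_3=(e_1+e_2)^2 .\tag{42}$$

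In particular $s_3-s_2=(e_3-e_2)(e_4-e_1)\ge(e_3-e_2)^2$.

Suppose that (C) fails for some $\delta$. By (B) the offending waves have $j=1$, so $\mu=\ell^2$. Let first $\epsilon\to0$ and then $\ell_0\to\infty$. By (A) and (7), we obtain a sequence of solutions $q$ with

$$\mu=\mu^*\to\infty,\qquad e_3-e_2\ge\delta\sqrt\mu/2,\qquad \partial_I\mu^*\ge0 .$$

Each of them violates (8), with $b_{H}/\epsilon$ and $b_L/\epsilon$ read as $2e_3/\sqrt\mu$ and $2e_2/\sqrt\mu$.

We have $s_3-s_2\ge\delta^2\mu/4\ge\delta^2s_2/4$. So $s_3-s_1\to\infty$, and along a subsequence $s_2/s_3\to\tau<1$. By (21), $K\to\infty$ and $(\bar s-s_1)/(s_3-s_1)=\langle\operatorname{dn}^2\rangle\to0$. Thus $s_1/s_3$ and $\bar s/s_3$ also tend to $\tau$.

If $\tau>0$, the first term of (41) is nonpositive, the second tends to $-\infty$, and the third is bounded. This contradicts $\partial_I\mu^*\ge0$. Hence $\tau=0$, and

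$$\frac\mu{s_3}\to\frac{\int_0^1t\sqrt{1-t}\,dt}{\int_0^1\sqrt{1-t}\,dt}=\frac25,\qquad \frac c{s_3}=\frac{s_1+s_2+s_3}{2s_3}\to\frac12 .$$

By (42), $e_3/\sqrt{s_3}\to1/2$ and $e_2/\sqrt{s_3}\to-1/2$. So $c/\mu\to5/4$, while $2e_3/\sqrt\mu$ and $-2e_2/\sqrt\mu$ tend to $\sqrt{5/2}$. This contradiction proves (C).

### B. Critical mean headway

The mean headway of a wave is $\langle u\rangle$, because $\hat Q_k=0$ for $hk\in2\pi\mathbb Z\setminus\{0\}$. In (D) every limit therefore has $\langle q\rangle=0$. Also $\mu=\ell^2/j^2$, and $j$ is bounded because $\mu$ is bounded below. A constant limit would need $\mu=1$, which is excluded since $\ell$ is not an integer.

By (22), $\gamma=0$. So, for some $0<m<1$,

$$q=\sqrt m\,\eta\operatorname{sn}(\eta x;m),\qquad \eta=2K(m)/\pi,\qquad c=(1+m)\eta^2 .$$

Equation (5) becomes

$$\mu^*=\eta^2[1+m-2m\,w(m)],$$

where $w(m)$ is the mean of $t^2$ on $[0,1]$ with weight $\sqrt{(1-t^2)(1-mt^2)}$. The derivative $w'$ is the covariance of $t^2$ with the decreasing function $-t^2/[2(1-mt^2)]$. So $w$ decreases, from $w(0)=1/4$ to $w(1)=1/5$.

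It follows that $d\mu^*/dm>0$ and that $\mu^*$ ranges over $(1,\infty)$. Moreover,

$$I=\frac{4mK(m)}{\pi^2}\int_0^1\frac{t^2\,dt}{\sqrt{(1-t^2)(1-mt^2)}}$$

has a positive derivative in $m$. Hence $\partial_I\mu^*>0$.

There is thus exactly one limit profile for each $j<\ell$, and none for $j>\ell$. Section V E gives exactly one wave near each profile, and (7) gives $\sigma_*<0$. By (B), the number of growing modes is $2(j-1)$. For $j=1$, all exponents except the simple translational one have negative real part, so the wave is orbitally asymptotically stable. This proves (D).

The stable wave has

$$b_H=2\epsilon\left[\sqrt{m/(1+m-2mw)}+o(1)\right].$$

As $\ell\to\infty$ we have $m\to1$, and this approaches the kink amplitude $\epsilon\sqrt{5/2}$ predicted in [2].

## VII. Discussion

The condition $\mu=\mu^*$ does two things. It determines which periodic solitons survive the dissipation. It also places $\mu$ in the gap between the two bands and makes the mean in (35) positive. Every modulation longer than the wavelength then grows, and every shorter one decays. This differs from the KdV–Kuramoto–Sivashinsky equation, which has stable wave trains [8–10].

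The conjecture of [2] thus holds on the infinite road and on every circuit carrying at least two periods. It does not extend to a circuit carrying one period, where no growing modulation fits. This agrees with the stable one-period waves seen in [5]. It is also the pattern found numerically for the delayed model in [4].

Three limitations should be stated. The threshold $\epsilon_0$ depends on $M$ and is not explicit, so wavelengths much longer than $1/\epsilon$ at fixed $\epsilon$ are not covered. Statement (C) makes no claim about single waves whose amplitude is small compared with $\epsilon$. Finally, we have classified traveling waves and their stability, but have not proved that an arbitrary initial condition converges to one of them.
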